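\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\zyg}{\mathcal{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\geo}[2]{\lceil #1,#2\rceil}

\title[Optimal regularity of the earthquake measure map]{Optimal regularity of the earthquake measure map in the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the correspondence between bounded measured laminations and the universal Teichm\"uller space $T(\HH)$ given by earthquakes is bi-Lipschitz on bounded sets for the norm dual to $C^\nu$ test functions if and only if $\nu>1$. For $\nu\le1$ we find its exact modulus of continuity. When laminations are identified with Zygmund vector fields, the correspondence is a $C^1$ diffeomorphism. Its derivative has modulus of continuity $\epsilon\log(1/\epsilon)$, and this is optimal.
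\end{abstract}

\maketitle

\section{Introduction}

The \emph{universal Teichm\"uller space} $T(\HH)$ consists of the quasisymmetric maps of $S^1=\partial\HH$, up to post-composition by M\"obius maps. It is a Banach manifold and carries the Teichm\"uller metric $d_T$. Its tangent space at the identity is the space $\zyg$ of Zygmund vector fields on $S^1$ modulo M\"obius fields, with the cross-ratio norm $\|\cdot\|_{cr}$.

Both spaces are parametrized by measured laminations. A \emph{measured lamination} $\lambda$ is a positive Radon measure on the space $\mathcal G$ of geodesics of $\HH$ whose support consists of disjoint geodesics. Its \emph{Thurston norm} $\|\lambda\|_{Th}$ is the supremum of the masses of geodesics crossing an arc of length one. Let $ML_b(\HH)$ be the set of measured laminations of finite norm. We write $E^\lambda$ for the boundary map of the left earthquake with measure $\lambda$, and $\dot E^\lambda=\frac{d}{dt}E^{t\lambda}|_{t=0}$. By results of Thurston \cite{Th}, Gardiner \cite{Ga}, Gardiner--Hu--Lakic \cite{GHL} and \v Sari\'c \cite{Sa1}, the maps $\lambda\mapsto[E^\lambda]\in T(\HH)$ and $\lambda\mapsto\dot E^\lambda\in\zyg$ are bijections. The inverse of the first is the \emph{earthquake measure map}.

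Let $Q^*\subset\mathcal G$ be the box of geodesics joining the arcs $[-i,1]$ and $[i,-1]$. For $\nu>0$ put
$$
\|\lambda-\mu\|_\nu=\sup_{\gamma,\varphi}\Big|\int\varphi\,d(\gamma^*\lambda-\gamma^*\mu)\Big|,
$$
where $\gamma$ is a M\"obius map of $\HH$, and $\varphi$ is supported in $Q^*$ with $\|\varphi\|_{C^\nu}\le1$. Here $C^\nu=C^{k,\theta}$ with $\nu=k+\theta$ and $0<\theta\le1$. The norms with $\nu\le1$ define the \emph{Fr\'echet topology}. Miyachi and \v Sari\'c \cite{MS} proved that both bijections are homeomorphisms for this topology, extending a theorem of Kerckhoff \cite{Ke} on closed surfaces. Their proof uses compactness and gives no rate. The norm comparisons of \cite{GHL,Hu1,Hu2} are quantitative, but they compare a lamination only with the zero lamination. Our first result gives the optimal comparison between any two laminations.

\begin{theorem}[Earthquake measure map is bi-Lipschitz]\label{thm:measure}
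Given $M,\nu>0$, there is $C$ with the following property. Let $\lambda\ne\mu$ have Thurston norms at most $M$, and let $d=d_T([E^\lambda],[E^\mu])$. Then
\begin{align*}
C^{-1}d&\le\|\lambda-\mu\|_\nu\le Cd &&\text{if }\nu>1,\\
C^{-1}d&\le\|\lambda-\mu\|_\nu\le C\big(d\sqrt{\log(2+1/d)}\big)^\nu&&\text{if }0<\nu\le1.
\end{align*}
All these bounds have the best possible order as $d\to0$.
\end{theorem}

A sequence converging in any of these norms has bounded Thurston norms, so Theorem \ref{thm:measure} contains the homeomorphism theorem of \cite{MS}.

The set $ML_b(\HH)$ acquires a linear structure from $\zyg$, and we can therefore ask about differentiability. Define the \emph{earthquake exponential map}
$$
\Exp:\zyg\to T(\HH),\qquad \Exp(\dot E^\lambda)=[E^\lambda],
$$
and let $\omega(\epsilon)=\epsilon\log(2+1/\epsilon)$.

\begin{theorem}[Earthquake exponential map is a diffeomorphism]\label{thm:diffeo}
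The map $\Exp$ is a $C^1$ diffeomorphism, and it is bi-Lipschitz on bounded sets. For each $M$ there are $\rho,C>0$ such that, if $\|V_0\|_{cr}\le M$, then in the Ahlfors--Weill chart centered at $\Exp V_0$
$$
\|d\Exp(V)-d\Exp(V')\|\le C\,\omega(\|V-V'\|_{cr})
$$
for all $V,V'$ within distance $\rho$ of $V_0$. The modulus $\omega$ cannot be replaced by any modulus that is $o(\omega)$. In particular, $\Exp$ is locally $C^{1,\theta}$ for all $\theta<1$, but not $C^{1,1}$.
\end{theorem}

The infinitesimal version of Theorem \ref{thm:measure} holds with no bound on the laminations when $\nu>1$.

\begin{theorem}[Laminations and Zygmund fields]\label{thm:zygmund}
Let $\lambda\ne\mu\in ML_b(\HH)$ and $\epsilon=\|\dot E^\lambda-\dot E^\mu\|_{cr}$. Then $\epsilon\le C_\nu\|\lambda-\mu\|_\nu$ for all $\nu>0$, and $\|\lambda-\mu\|_\nu\le C_\nu\epsilon$ for all $\nu>1$. If $\nu\le1$ and both Thurston norms are at most $M$, then
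$\|\lambda-\mu\|_\nu\le C_{M,\nu}\big(\epsilon\sqrt{\log(2+1/\epsilon)}\big)^\nu$.
\end{theorem}

\begin{corollary}
For every hyperbolic Riemann surface $X$, the earthquake exponential map at $X$ is a $C^1$ diffeomorphism from the tangent space onto $T(X)$. The inequalities of Theorems \ref{thm:measure}--\ref{thm:zygmund} hold with constants independent of $X$.
\end{corollary}

The closest earlier result on differentiability is due to Scarinci and Schlenker \cite{SS}. For a closed surface, they parametrize laminations by the differentials of their length functions and prove that the earthquake map is $C^1$, jointly with the base point. We keep the base point fixed. On the other hand, we allow arbitrary surfaces, and we obtain a modulus for the derivative with constants that depend neither on the topology nor on the injectivity radius. McMullen \cite{Mc} recently proved a bi-Lipschitz theorem of a different kind, for a single earthquake viewed as a map of $\HH$.

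Our method is to restrict vector fields and circle maps to a finite subset of $S^1$. There $\Exp$ is piecewise linear in shear coordinates, and the derivatives of the pieces agree where the triangulation changes. This matching is the mechanism of \cite{SS}, and it goes back to Bonahon \cite{Bo}. The new ingredient is a set of estimates that are uniform over all finite sets and all triangulations (Proposition \ref{prop:main} and Lemma \ref{lem:parts}). We do not determine how the constants grow with $M$.

\section{Cross-ratios, vector fields and earthquakes}

This section collects known facts. We use both the disk and the upper half-plane, and $\geo xy$ denotes the geodesic with endpoints $x,y$.

\subsection{Cross-ratios}\label{ss:cr}
For a positively ordered quadruple $Q=(x,a,y,b)$ and a circle map $h$, put
$$
\sigma_Q(h)=\log\left|\frac{(h(a)-h(x))(h(b)-h(y))}{(h(a)-h(y))(h(b)-h(x))}\right|.
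$$
Let $V[Q]$ be the derivative of $\sigma_Q$ at the identity in the direction of a vector field $V$. We call $Q$ \emph{harmonic} if $\sigma_Q(\id)=0$, and \emph{$\eta$-separated} if its points are at mutual distance at least $\eta$ on $S^1$. A quadruple with $|\sigma_Q(\id)|\le R$ is M\"obius equivalent to an $\eta(R)$-separated one. We set $\|V\|_{cr}=\sup|V[Q]|$, the supremum being over harmonic $Q$. The Beurling--Ahlfors theorem \cite{BA} gives
\begin{equation}\label{eq:BA}
d_T([h],[k])\le C\sup_{Q\text{ harmonic}}|\sigma_Q(k\circ h^{-1})|.
\end{equation}

The \emph{Ahlfors--Weill chart} centered at $[h_0]$ is $\xi\mapsto[w^\xi\circ h_0]$, where $\xi$ lies in a small ball of harmonic Beltrami differentials and $w^\xi$ is the quasiconformal self-map of $\HH$ with coefficient $\xi$ (see \cite{GL}). Consider
$$
G(\xi)=(\sigma_Q(w^\xi))_{Q\text{ harmonic}}\in\ell^\infty.
$$
By holomorphic dependence in the Beltrami equation, $G$ extends to a bounded holomorphic map near $0$. Also $dG(0)$ is bounded below, since $\|\cdot\|_{cr}$ is a norm for the tangent space. Hence, on a small ball, $G$ has bounded second derivative and $dG$ is uniformly bounded below.

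\subsection{Zygmund vector fields}
Each class in $\zyg$ has a representative $W$ whose supremum norm and Zygmund seminorm, in the angle coordinate, are at most $C\|W\|_{cr}$. Conversely, these two quantities bound $\|W\|_{cr}$. Let $W_k$, $k\ge1$, be the smooth Fourier truncation of $W$ at frequency $2^k$, and let $\epsilon=\|W\|_{cr}$. For $0\le\beta<1$ and $1<p<\infty$ we have
\begin{equation}\label{eq:LP}
\begin{gathered}
\|W\|_{C^\beta}+\|W_k\|_{cr}\le C\epsilon,\qquad
\|W-W_k\|_{C^\beta}\le C\epsilon2^{-k(1-\beta)},\\
\|W_k\|_{W^{1,p}}\le C\epsilon\sqrt k .
\end{gathered}
\end{equation}
The last bound follows from the Littlewood--Paley inequality \cite{Zy}, because each of the $O(k)$ dyadic blocks of $W_k'$ is $O(\epsilon)$. We also use the equivalence of the cross-ratio norm with the Bers norm of the third derivative of the Cauchy integral \cite{GL}. It can be written
\begin{equation}\label{eq:Bers}
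\|W\|_{cr}\asymp\sup_\gamma|\Theta(\gamma^*W)|,\qquad \Theta(W)=\int_{S^1}W(\zeta)\zeta^{-4}d\zeta,
\end{equation}
where $\gamma$ runs over the M\"obius maps of the disk.

\subsection{Earthquakes}
For a geodesic $e=\geo xy$ with $x<y$ real, put
$$
X_e(\zeta)=\frac{(\zeta-x)(y-\zeta)}{y-x}.
$$
This field generates the unit speed translation along $e$. The left earthquake of size $t$ along $e$ is $\exp(tX_e)$ on $[x,y]$ and the identity elsewhere. Negative weights give right earthquakes. The field $\dot E^\lambda$ is the $\lambda$-integral of the fields $X_e$, each restricted to the arc facing away from a fixed stratum \cite{Ga}, \cite[\S9]{MS}. We need three further facts.

\smallskip
(E1) A bound on one of $\|\lambda\|_{Th}$, $\|\dot E^\lambda\|_{cr}$ and $d_T([\id],[E^{\pm\lambda}])$ gives a bound on the others \cite{GHL,Hu1,Hu2,Sa1}. The Thurston norm is comparable to $\sup_\gamma\lambda(\gamma Q^*)$ \cite[Lemma 2.1]{MS}. Consequently $\|h_*\lambda\|_{Th}\le C(K)\|\lambda\|_{Th}$ for $K$-quasisymmetric $h$.

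\smallskip
(E2) A sequence $\lambda_n$ with bounded Thurston norms has weak* convergent subsequences. If it converges to $\lambda$, then $E^{\lambda_n}\to E^\lambda$ and $\dot E^{\lambda_n}\to\dot E^\lambda$ pointwise after normalization \cite[Lemma 3.2]{Sa2}, \cite[Proposition 8.1]{MS}.

\smallskip
(E3) Let $F\subset S^1$ be finite. Up to a M\"obius map, each injection $F\to S^1$ preserving the cyclic order is the restriction of a unique left earthquake whose leaves join non-adjacent points of $F$ \cite{GHL}.

\section{Finite earthquakes}

\subsection{Shears}
Let $F\subset S^1$ be finite with at least four points. Let $T(F)$ be the space of injections in (E3) modulo M\"obius maps, and let $\zyg(F)$ be its tangent space at the inclusion. A \emph{diagonal} is a geodesic joining non-adjacent points of $F$, and a \emph{triangulation} $\tri$ is a maximal set of disjoint diagonals.

Each $e=\geo xy\in\tri$ is the diagonal of a quadrilateral $Q=(x,a,y,b)$ of $\tri$. We put $\sigma_e=\sigma_Q$ and $\dot\sigma_e(W)=W[Q]$. The \emph{shears} $(\sigma_e)_{e\in\tri}$ are global analytic coordinates on $T(F)$. For a signed measure $\lambda=\sum\lambda_e\delta_e$ on disjoint diagonals, define
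$$
E_\lambda:T(F)\to T(F),\qquad E_\lambda(f)=E^{f_*\lambda}\circ f .
$$
In the shear coordinates of \emph{any} triangulation carrying $\lambda$, this map is the translation by $(\lambda_e)$.

Fix a vector field $W$. For a triangle $\Delta$, let $\Xi_\Delta$ be the M\"obius field that agrees with $W$ at the vertices. In a real coordinate $\Xi_\Delta$ is a quadratic polynomial, and we denote its leading coefficient by $-A_\Delta$. Write $D(x,y)$ for the difference quotient of $W$. If $\Delta$ has vertices $x<m<y$ and $e=\geo xy$, then
\begin{equation}\label{eq:kappa}
\Xi_\Delta=\text{(affine function)}+\kappa X_e,\qquad \kappa=(y-x)A_\Delta=D(x,m)-D(m,y).
\end{equation}
If $\Delta'$ is the triangle on the other side of $e$, then
\begin{equation}\label{eq:jump}
\Xi_\Delta-\Xi_{\Delta'}=\dot\sigma_e(W)X_e,\qquad \dot\sigma_e(W)=(y-x)(A_\Delta-A_{\Delta'}).
\end{equation}
To see this, subtract $\Xi_{\Delta'}$ from $W$. On the quadrilateral, what remains is an infinitesimal earthquake along $e$.

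A \emph{chain} is a sequence $e_j=\geo{x_j}{y_j}\in\tri$, $0\le j\le n$, with decreasing intervals $[x_j,y_j]$, in which consecutive terms are sides of a common triangle. We denote by $\Delta_j$ the triangle below $e_j$ and by $\Delta_{-1}$ the triangle above $e_0$. We put $r_j=y_j-x_j$, and let $I_j$ be the closure of $[x_j,y_j]\setminus[x_{j+1},y_{j+1}]$, which is an interval. With the obvious notation, \eqref{eq:kappa} reads
\begin{equation}\label{eq:kappaj}
\kappa_j=r_jA_j=\pm\big(D(I_j)-D(e_{j+1})\big).
\end{equation}
The diagonals of $\tri$ in a box $J\times J'$, where $J<J'$ are intervals, form a chain. Indeed, a diagonal separating two of them also lies in the box.

\subsection{The finite exponential map}
We recall the description of infinitesimal earthquakes by convex envelopes (cf.\ \cite{BS,Di}). In the angle coordinate, M\"obius fields are the restrictions to $S^1$ of affine functions on the plane. Given $V\in\zyg(F)$ and $\tri$, the fields $\Xi_\Delta$ define a piecewise affine function on the Euclidean polygon spanned by $F$. By \eqref{eq:jump}, this function is convex exactly when $V$ belongs to the cone
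$$
C_\tri=\{V:\dot\sigma_e(V)\ge0\text{ for all }e\in\tri\}.
$$
In that case it is the lower convex envelope of $V$, and
\begin{equation}\label{eq:support}
\Xi_\Delta\le V\quad\text{on }F .
\end{equation}
Thus the cones $C_\tri$ cover $\zyg(F)$, and
$$
\lambda_F(V)=\sum_{e\in\tri}\dot\sigma_e(V)\delta_e\qquad(V\in C_\tri)
$$
does not depend on the choice of $\tri$. It is the unique lamination on diagonals whose infinitesimal earthquake agrees with $V$ on $F$. Put $\Exp_F(V)=E^{\lambda_F(V)}|_F$.

\begin{lemma}\label{lem:finite}
The map $\Exp_F:\zyg(F)\to T(F)$ is a $C^1$ diffeomorphism. Its derivative at $V$ is $dE_\lambda(\id)$, where $\lambda=\lambda_F(V)$.
\end{lemma}

\begin{proof}
On $C_\tri$ the map is given by the analytic formula
\begin{equation}\label{eq:linear}
\sigma_e(\Exp_FV)=\sigma_e(\id)+\dot\sigma_e(V),\qquad e\in\tri.
\end{equation}
The derivative of this formula at $V\in C_\tri$ is $dE_\lambda(\id)$, which is invertible and does not depend on $\tri$. The cones are closed and finite in number, so $\Exp_F$ is $C^1$. It is bijective by (E3).
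\end{proof}

\subsection{Approximation}
For an order preserving map $h$, let $\lambda_F(h)$ be the lamination given by (E3). Let $F_N$ be the set of $N$-th roots of unity, where $N\ge8$ is a power of $2$.

\begin{lemma}\label{lem:approx}
We have $\|\lambda_{F_N}(V)\|_{Th}\le C\|V\|_{cr}$. If $h$ is $K$-quasisymmetric, then $\|\lambda_{F_N}(h)\|_{Th}\le C(K)$. As $N\to\infty$, these laminations converge in the weak* topology to the earthquake measures of $V$ and $h$ respectively.
\end{lemma}

\begin{proof}
Write $F=F_N$. Let $\lambda$ be either of the two laminations, and let $\tri$ carry $\lambda$.

\smallskip\noindent\textbf{Claim.} Choose a real coordinate in which $0,\infty\in F$. Then the mass of the box $P=[-R,-1/R]\times[1/R,R]$ is at most $C(R)\|V\|_{cr}$, respectively $C(R,K)$.

\smallskip
Let $e_0,\dots,e_n$ be the chain of diagonals in $P$, with weights $\lambda_j$. Each $\Delta_j$, $-1\le j\le n$, has a side $\geo xy\in P$.

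In the first case, normalize $V$ to vanish at $0,1,\infty$, so that $|V|\le C\|V\|_{cr}$ on $[-R,R]$. The polynomial $\Xi_{\Delta_j}$ agrees with $V$ at $x$ and $y$. Inequality \eqref{eq:support} at $\infty$ gives $A_j\ge0$, and at $0$ it gives $A_j\le C\|V\|_{cr}$. By \eqref{eq:jump}, $\sum\lambda_j/r_j=A_n-A_{-1}\le C\|V\|_{cr}$.

In the second case, normalize $h$ to fix $0,1,\infty$. Let $E$ be the finite earthquake equal to $h$ on $F$, and let $g_j$ be the M\"obius map $E|_{\Delta_j}$. The map $g_j^{-1}\circ E$ fixes $x,y$ and moves all points weakly in the positive direction. Hence
$$
g_j(0)\in(h(x),0],\qquad g_j(\infty)\in(h(y),\infty].
$$
The M\"obius maps sending $x,y$ to $h(x),h(y)$ form a one-parameter family, and these two conditions bound the parameter from both sides. So all $g_j$ lie in a compact set depending only on $R$ and $K$. Since $g_j=g_{j-1}\circ\exp(\lambda_jX_{e_j})$, the $\lambda_j$ are bounded. Moreover, the points $g_j(\infty)$ decrease in $(0,\infty]$ by steps of spherical length at least $c\lambda_j$. Thus $\sum\lambda_j\le C$, and the Claim follows.

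Now consider the diagonals that meet the hyperbolic unit disk about a point $w$, and let $\delta=1-|w|$. Each has an endpoint in a fixed arc $J_0$ of length at most $C\delta$, and its endpoints are at least $c\delta$ apart, where $c$ is small. Measure distance in $F$ in steps of length $2\pi/N$. Let $k\ge0$ be the largest integer with $3k+2\le\max(2,c\delta N/2\pi)$. The endpoints of each of our diagonals are at least $3k+2$ steps apart, and $F\cap J_0$ is covered by a bounded number of blocks $J$ of $k+1$ consecutive points.

For a block $J$, take the two points of $F$ lying $k+1$ steps beyond its ends. Send them to $\infty$ and $0$, and send the midpoint of $J$ to $-1$. If one of our diagonals has an endpoint in $J$, then both its endpoints are at least $k+1$ steps from these two points, on opposite sides. It therefore lies in $P$, for an absolute constant $R$. The Claim gives the bounds on the Thurston norms.

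Finally, by (E2), a weak* limit of a subsequence has the same cross-ratio data as $V$, respectively $h$, on the dense set $\bigcup F_N$. By uniqueness it is the earthquake measure.
\end{proof}

\section{Two examples}

The following examples will show that the logarithms in our theorems are necessary. Let $n$ be large and $\epsilon=2^{-n-2}$. Define
$$
\phi(t)=\epsilon\sum_{j=1}^n\sin 2^jt,\qquad \Phi(t)=\epsilon\sum_{j=1}^n2^{-j}(1-\cos2^jt)
$$
on $[2\pi,4\pi]$, and extend both by zero. Then $\Phi'=\phi$, $|\Phi|\le2\epsilon$, $|\phi|\le n\epsilon$ and $|\phi'|\le1/2$. The second difference with step $\delta$ of the $j$-th term of $\Phi$ is $O(\epsilon\min(2^{-j},2^j\delta^2))$. Summing over $j$ gives $\|\Phi\|_{cr}\le C\epsilon$. We have $\int\phi^2=\pi n\epsilon^2$ and, by lacunarity, $\int\phi^4\le Cn^2\epsilon^4$. H\"older's inequality then gives
\begin{equation}\label{eq:lac}
\int|\phi|^\nu\ge c_\nu(\epsilon\sqrt n)^\nu\qquad(0<\nu\le1).
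\end{equation}

\medskip\noindent\textbf{Example 1.}
Consider the leaves $\geo t\infty$, $2\pi\le t\le4\pi$. Let $V_0$ be the infinitesimal earthquake of the measure $dt$. The measures $(1\pm\phi')dt$ have infinitesimal earthquakes $V_0\pm\Phi$. Their earthquakes are the identity on $(-\infty,2\pi]$ and have derivative $e^{t-2\pi\pm\phi(t)}$ on $[2\pi,4\pi]$. Let $Q=(0,2\pi,4\pi,\infty)$, and let $\langle\cdot\rangle$ denote the average on $[2\pi,4\pi]$ with respect to $e^tdt$. Then
\begin{equation}\label{eq:ex1}
\begin{split}
2\sigma_Q(\Exp V_0)&-\sigma_Q(\Exp(V_0+\Phi))-\sigma_Q(\Exp(V_0-\Phi))\\
&=\log\big(\langle e^\phi\rangle\langle e^{-\phi}\rangle\big)
=\langle\phi^2\rangle-\langle\phi\rangle^2+O(n^3\epsilon^3)\ge cn\epsilon^2,
\end{split}
\end{equation}
because $\langle\phi\rangle=O(\epsilon)$ by integration by parts.

\medskip\noindent\textbf{Example 2.}
Let $\lambda$ have leaves $\geo{-y}y$, and let $\mu$ have leaves $\geo{-t}y$ with $y=t+\phi(t)$. Both carry the measure $dy$ on $[2\pi,4\pi]$. The test function $|x+y|^\nu$ vanishes on the support of $\lambda$. Multiplying it by a fixed finite partition of unity and using \eqref{eq:lac}, we obtain
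\begin{equation}\label{eq:ex2}
\|\lambda-\mu\|_\nu\ge c_\nu(\epsilon\sqrt n)^\nu\qquad(0<\nu\le1).
\end{equation}
We claim that $W=\dot E^\mu-\dot E^\lambda$ satisfies $\|W\|_{cr}\le C\epsilon$. We have
$$
(\dot E^\mu)'(z)=\int_{\{-t<z<y\}}\frac{y-t-2z}{y+t}\,dy,
$$
and the formula for $\lambda$ is obtained by replacing $t$ with $y$. The two integrands differ by $k(t,z)\phi(t)+O(n^2\epsilon^2)$, where $k$ is a fixed smooth function. Since $\phi\,dy=d(\Phi+\phi^2/2)$, integration by parts shows that this difference contributes $O(\epsilon)$.

The domains of integration differ only when $-z\in[2\pi,4\pi]$. The lower limit is then $-z+\phi(-z)$ instead of $-z$, and between these two values the integrand is $1+O(n\epsilon)$. Hence $W'(z)=-\phi(-z)+O(\epsilon)$. So $W(z)-\Phi(-z)$ is supported in $[-4\pi,4\pi]$ and has Lipschitz constant $O(\epsilon)$, which proves the claim.

\section{The earthquake exponential map is a diffeomorphism}

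\subsection{The first two derivatives}
The following proposition is the main estimate. Its constants do not depend on $F$ or $\tri$.

\begin{proposition}\label{prop:main}
Given $M$ there are $\beta<1$ and $p<\infty$, and given also $\eta$ there is $C$, such that the following holds. Suppose that all arcs of $S^1\setminus F$ are shorter than $2\pi/3$, and that $Q\subset F$ is $\eta$-separated. Let $\lambda$ or $-\lambda$ be a lamination of Thurston norm at most $M$ carried by $\tri$. For a vector field $W$ on $S^1$, define $h_t\in T(F)$ by
$$
\sigma_e(h_t)=\sigma_e(\id)+\lambda_e+t\dot\sigma_e(W),\qquad e\in\tri.
$$
Then, at $t=0$,
$$
\Big|\frac d{dt}\sigma_Q(h_t)\Big|\le C\|W\|_{C^\beta},\qquad
\Big|\frac{d^2}{dt^2}\sigma_Q(h_t)\Big|\le C\|W\|_{W^{1,p}}^2 .
$$
\end{proposition}

\begin{proof}
\emph{Normalization.} Take a triangle of $\tri$ whose Euclidean hull contains the origin. One of its sides $e_0$ cuts $S^1$ into two arcs of length at least $2\pi/3$, and this side is a diagonal. After subtracting a M\"obius field of size $O(\|W\|_\infty)$, we may assume that $W$ vanishes at the endpoints of $e_0$. On each of the two arcs we use the M\"obius coordinate in which the arc is $[0,1]$ with midpoint $1/2$. These coordinates have bounded distortion.

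We represent $h_t$ by a map fixing the endpoints of $e_0$, and we assign half of the weight $\lambda_{e_0}$ to each side. On either arc, $h_0$ agrees with an earthquake that is the identity outside $[0,1]$. By (E1) such an earthquake is $K(M)$-quasisymmetric, and it fixes $0,1,\infty$. It and its inverse are therefore $\alpha$-H\"older on $[0,1]$, with $\alpha\le1$ and the constant depending only on $M$. In particular $h_0(Q)$ is $\eta'(M,\eta)$-separated. It thus suffices to bound the first two derivatives of $h_t(z)$ for $z\in F\cap(0,1)$.

The diagonals whose intervals contain $z$ in their interior form a chain $e_0,\dots,e_n$, and $z$ is the third vertex of $\Delta_n$. Let $e_{n+1}$ be either lower side of $\Delta_n$, so that $r_{n+1}$ and $I_n$ are defined. Put $\lambda_0=\lambda_{e_0}/2$ and $\lambda_j=\lambda_{e_j}$ for $1\le j\le n$. Set
$$
\tau_j=\exp(\lambda_jX_{e_j}),\qquad g_j=\tau_0\circ\dots\circ\tau_j,\qquad g_{-1}=\id.
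$$
A hat will denote an image under $h_0$. On $[x_j,y_j]$, both $g_{j-1}$ and $g_j$ agree with normalized earthquakes as above. Hence
\begin{equation}\label{eq:dist}
\hat r_j\le Cr_j^\alpha\quad(j\le n+1),\qquad g_{j-1}'\asymp g_j'\asymp\hat r_j/r_j\ \text{ on }[x_j,y_j]\quad(j\le n).
\end{equation}
For the second assertion, let $D_g$ denote the difference quotient of a M\"obius map $g$. Then $g'(\zeta)=D_g(\zeta,\zeta')D_g(\zeta,\zeta'')/D_g(\zeta',\zeta'')$. If $\zeta',\zeta''\in[x_j,y_j]$ are chosen so that the three points are at mutual distance comparable to $r_j$, then each factor is comparable to $\hat r_j/r_j$ by quasisymmetry.

\smallskip
\emph{The first derivative.} The paths $h_t$ and $E_\lambda(\id+tW)$ are tangent at $t=0$, so we may differentiate the latter. Its value at $z$ is obtained from $\tau_0\circ\dots\circ\tau_n(z)$ by moving $z$ and all the $x_j,y_j$ with velocity $W$. This expression commutes with translations of $\RR$, so its derivative is
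$$
W(z)+\sum_{j=0}^n g_{j-1}'\cdot\Big(\frac{\partial\tau_j}{\partial x_j}\big(W(x_j)-W(z)\big)+\frac{\partial\tau_j}{\partial y_j}\big(W(y_j)-W(z)\big)\Big).
$$
In the $j$-th term, the derivatives are evaluated at points of $[x_j,y_j]$. On that interval the partial derivatives of $X_{e_j}(\zeta)$ in $\zeta,x_j,y_j$ are at most $1$ in absolute value. So $|\partial\tau_j/\partial x_j|$ and $|\partial\tau_j/\partial y_j|$ are at most $e^{|\lambda_j|}-1\le C|\lambda_j|$.

Take $\beta=1-\alpha/2$. By \eqref{eq:dist}, the sum is at most
$$
C\|W\|_{C^\beta}\sum_j|\lambda_j|r_j^{\alpha/2}.
$$
The leaves with $2^{-k-1}<r_j\le2^{-k}$ all meet a disk of bounded hyperbolic radius about $z+2^{-k}i$, so their total mass is at most $CM$. Summing over $k$ proves the first estimate.

\smallskip
\emph{The second derivative.} Let $p=16/\alpha$, and let $B$ be the $L^p$ norm of $W'$ on $[0,1]$. Put $w_0=\kappa_0$ and $w_j=\dot\sigma_{e_j}(W)$ for $1\le j\le n$. Since $W$ vanishes at the ends of $e_0$, \eqref{eq:kappa} and \eqref{eq:jump} show that the numbers $\kappa_0$ of the two sides add up to $\dot\sigma_{e_0}(W)$. We may therefore represent $h_t$ by
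$$
h_t(z)=\exp(tw_0X_{\hat e_0})\circ\dots\circ\exp(tw_nX_{\hat e_n})(\hat z).
$$
Let $\psi_j=X_{\hat e_j}(\hat z)$ and $\chi_j=X_{\hat e_j}'(\hat z)$, and note that $\psi_{n+1}=0$. Differentiating at $t=0$ gives
$$
\dot h(z)=\sum_{j}w_j\psi_j,\qquad \ddot h(z)=\sum_{i,j}w_iw_j\chi_{\min(i,j)}\psi_{\max(i,j)}.
$$
(These are analogues of the twist formulas of Wolpert \cite{Wo}.) Put $S_k=w_0+\dots+w_k$. Summation by parts in each index yields $\dot h(z)=\sum S_k(\psi_k-\psi_{k+1})$ and
\begin{equation}\label{eq:hess}
\begin{split}
\ddot h(z)={}&\sum_kS_k^2\big(\chi_k(\psi_k-\psi_{k+1})-\psi_{k+1}(\chi_k-\chi_{k+1})\big)\\
&+2\sum_{k<l}S_kS_l(\chi_k-\chi_{k+1})(\psi_l-\psi_{l+1}),
\end{split}
\end{equation}
where $0\le k,l\le n$.

Let $u_k=|I_k|/r_k=1-r_{k+1}/r_k$. By \eqref{eq:dist}, $1-\hat r_{k+1}/\hat r_k\le Cu_k$. If $\hat v$ is the common endpoint of $\hat e_k$ and $\hat e_{k+1}$, then $|\hat z-\hat v|\le\hat r_{k+1}$ and
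$$
X_{\hat e_k}(\zeta)-X_{\hat e_{k+1}}(\zeta)=(\hat r_{k+1}^{-1}-\hat r_k^{-1})(\zeta-\hat v)^2.
$$
Consequently
$$
|\psi_k-\psi_{k+1}|\le Cu_kr_{k+1}^\alpha,\qquad|\chi_k-\chi_{k+1}|\le Cu_k .
$$
We also have $|\chi_k|\le1$ and $|\psi_{k+1}|\le Cr_{k+1}^\alpha$. Put $b_k=u_kr_{k+1}^{\alpha/2}$. Since $r_{l+1}^\alpha\le r_{k+1}^{\alpha/2}r_{l+1}^{\alpha/2}$ for $k<l$, we obtain from \eqref{eq:hess}
\begin{equation}\label{eq:hess2}
|\dot h(z)|^2+|\ddot h(z)|\le C\sum_kb_kS_k^2+C\Big(\sum_kb_k|S_k|\Big)^2 .
\end{equation}

The intervals $I_k$ have disjoint interiors, and $|\zeta-z|\le r_k$ on $I_k$. Thus, for $f\ge0$ and $1/q<\theta\le1$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_ku_kr_k^\theta\,\frac1{|I_k|}\int_{I_k}f\le\int_0^1f(\zeta)|\zeta-z|^{\theta-1}d\zeta\le C\|f\|_{L^q}.
\end{equation}
Taking $f=1$ gives $\sum b_k\le C$. By the Cauchy--Schwarz inequality, it remains to show that $\sum b_kS_k^2\le CB^2$.

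By \eqref{eq:jump}, $w_j=\kappa_j-\kappa_{j-1}r_j/r_{j-1}$ for $j\ge1$. Therefore
$$
S_k=\kappa_k+\sum_{i<k}u_i\kappa_i.
$$
Let $m_i$ be the average of $|W'|$ over $I_i$. By \eqref{eq:kappaj}, $|\kappa_i|\le m_i+Br_{i+1}^{-1/p}$. Using \eqref{eq:holder} with $f=|W'|$ and with $f=1$, we get
$$
\sum_{i<k}u_i|\kappa_i|\le r_k^{-2/p}\sum_{i<k}u_i\big(r_i^{2/p}m_i+Br_i^{1/p}\big)\le CBr_k^{-2/p}.
$$
Hence $|S_k|\le m_k+CBr_{k+1}^{-2/p}$. Since $\alpha/2-4/p=\alpha/4$,
$$
\sum_kb_kS_k^2\le C\sum_ku_kr_k^{\alpha/2}m_k^2+CB^2\sum_ku_kr_k^{\alpha/4}\le CB^2 .
$$
In the last step we used \eqref{eq:holder} with $f=|W'|^2$ and $q=p/2$, and with $f=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:diffeo}}
All fields $V$ below lie in a fixed bounded subset of $\zyg$, and the constants depend on this set.

\smallskip
\emph{Step 1: passage to the limit.} Let $Q\subset\bigcup F_N$ be $\eta$-separated, and let $F=F_N$ contain $Q$. By Lemma \ref{lem:finite}, the function $t\mapsto\sigma_Q(\Exp_F(V+tW))$ is $C^1$ on $[-1,1]$. This interval is a finite union of intervals on which \eqref{eq:linear} holds for a single triangulation. By Lemma \ref{lem:approx}, Proposition \ref{prop:main} applies at each point of these intervals, with constants independent of $N$. We integrate in $t$ and let $N\to\infty$, using Lemma \ref{lem:approx} and (E2). Writing $\Lambda_Q=\sigma_Q\circ\Exp$, we obtain
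\begin{gather}
|\Lambda_Q(V+W)-\Lambda_Q(V)|\le C\|W\|_{C^\beta},\label{eq:first}\\
|\Lambda_Q(V+W)+\Lambda_Q(V-W)-2\Lambda_Q(V)|\le C\|W\|_{W^{1,p}}^2,\label{eq:second}
\end{gather}
as long as $V$ and $W$ stay bounded in $\zyg$. By continuity in $Q$, these inequalities hold for all $\eta$-separated quadruples.

Let $\epsilon=\|W\|_{cr}\le1/2$. Apply \eqref{eq:second} to $W_k$, and apply \eqref{eq:first} to replace $V\pm W_k$ by $V\pm W$. By \eqref{eq:LP}, the second difference in the direction $W$ is at most
$$
C\epsilon^2k+C\epsilon2^{-k(1-\beta)}.
$$
Choose $k$ with $2^{-k(1-\beta)}\asymp\epsilon$. Since $\Exp(\gamma^*V)=\Exp(V)\circ\gamma$ for M\"obius $\gamma$, we conclude that, for \emph{all} $Q$ with $|\sigma_Q(\id)|\le R$,
\begin{gather}
|\Lambda_Q(V+W)-\Lambda_Q(V)|\le C_R\,\epsilon,\label{eq:first2}\\
|\Lambda_Q(V+W)+\Lambda_Q(V-W)-2\Lambda_Q(V)|\le C_R\,\epsilon\,\omega(\epsilon).\label{eq:second2}
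\end{gather}
If $[h]=\Exp V$ and $h(Q)$ is harmonic, then $|\sigma_Q(\id)|$ is bounded, by (E1). Therefore \eqref{eq:BA} and \eqref{eq:first2} show that $\Exp$ is Lipschitz on bounded sets.

\smallskip
\emph{Step 2: the inverse is Lipschitz.} Let $[h_i]=\Exp V_i$ for $i=0,1$, and let $d=d_T([h_0],[h_1])$. Scaling an extremal Beltrami coefficient of $h_1\circ h_0^{-1}$ gives a path $h_t$ of uniformly quasisymmetric maps, pointwise smooth in $t\in[0,1]$. We parametrize it so that the velocity $U_t=\dot h_t\circ h_t^{-1}$ satisfies $\|U_t\|_{cr}\le Cd$.

By M\"obius invariance it suffices to bound $(V_1-V_0)[Q]$ for $Q=(1,i,-1,-i)$. Normalize $h_t$ to fix $1,i,-1$. Let $F=F_N$ with $N$ large, and put
$$
V_t^N=\Exp_F^{-1}(h_t|_F),\qquad\lambda_t=\lambda_F(h_t).
$$
By Lemma \ref{lem:finite}, $V^N_t$ is a $C^1$ path, and its velocity is the image of $\dot h_t$ under $dE_{-\lambda_t}$. Hence $\frac d{dt}V_t^N[Q]$ is the first derivative in Proposition \ref{prop:main} for the set $h_t(F)$, the quadruple $h_t(Q)$, the measure $-(h_t)_*\lambda_t$ and the field $U_t$. The hypotheses of the proposition hold uniformly, by Lemma \ref{lem:approx} and (E1). Thus $|V_1^N[Q]-V_0^N[Q]|\le Cd$.

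By Lemma \ref{lem:approx} and (E2), $V_i^N[Q]\to V_i[Q]$ as $N\to\infty$. So $\|V_1-V_0\|_{cr}\le Cd$.

\smallskip
\emph{Step 3: differentiability.} Let $[h_0]=\Exp V_0$, and let $f$ be the map $\Exp$ read in the Ahlfors--Weill chart centered at $[h_0]$. By Step 1, $f$ is defined and Lipschitz on a ball of uniform radius about $V_0$, with values in the small ball of \S\ref{ss:cr}. The coordinates of $G\circ f$ are the functions $\Lambda_{h_0^{-1}(Q)}$ with $Q$ harmonic. By Taylor's formula, the second difference of $G\circ f$ at $V$ in the direction $W$ equals
$$
dG(f(V))\big(f(V+W)+f(V-W)-2f(V)\big)+O(\epsilon^2).
$$
Since $dG$ is bounded below, \eqref{eq:second2} shows that the second difference of $f$ is $O(\epsilon\,\omega(\epsilon))$. By Lemma \ref{lem:app} in the Appendix, $f$ is $C^1$ and $df$ has modulus of continuity $C\omega$.

By Step 2, $df(V_0)$ is bounded below, so its range is closed. Let $\xi$ be any vector in the chart. Since $\Exp$ is onto and its inverse is locally Lipschitz, we can write $t\xi=f(V_0+W_t)$ for small $t$, with $\|W_t\|_{cr}=O(t)$. Then $\xi=df(V_0)(W_t/t)+o(1)$, so the range is also dense. Hence $df(V_0)$ is invertible, and the bijection $\Exp$ is a $C^1$ diffeomorphism.

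\smallskip
\emph{Step 4: optimality.} Suppose that $df$ had a modulus of continuity $o(\omega)$ near the field $V_0$ of Example 1. Since $\sigma_Q$ is smooth in the chart and $\|\Phi\|_{cr}\le C\epsilon$, the left side of \eqref{eq:ex1} would be $o(\epsilon^2\log(1/\epsilon))=o(n\epsilon^2)$. This contradicts \eqref{eq:ex1}. \qed

\section{Infinitesimal earthquakes and test functions}

\subsection{Summation by parts in a box}

\begin{lemma}\label{lem:parts}
Let $P=J\times J'$, where $J<J'$ are disjoint compact intervals of $\RR$. There is $C=C(P)$ such that, for all $\lambda,\mu\in ML_b(\HH)$, all smooth $\varphi$ supported in $P$ and all $k\ge1$,
$$
\Big|\int\varphi\,d(\lambda-\mu)\Big|\le C\|\dot E^\lambda-\dot E^\mu\|_{cr}\big(\sqrt k\,\|\varphi\|_{C^1}+2^{-k}\|\varphi\|_{C^2}\big).
$$
\end{lemma}

\begin{proof}
Let $W=\dot E^\lambda-\dot E^\mu$, normalized as in \eqref{eq:LP}, and let $\epsilon=\|W\|_{cr}$. For $F=F_N$, the path $t\mapsto\lambda_F(\dot E^\mu+tW)$ is continuous and piecewise affine. On each piece its derivative is $\sum_{e\in\tri}\dot\sigma_e(W)\delta_e$ for some $\tri$. By Lemma \ref{lem:approx}, it suffices to prove the stated bound for $\sum_{e\in\tri}\varphi(e)\dot\sigma_e(W)$, for all large $N$ and all triangulations $\tri$ of $F_N$.

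Fix a box $P^+$ containing $P$ in its interior, and let $e_0,\dots,e_n$ be the chain of diagonals in $P^+$. Put $\tilde\varphi(x,y)=(y-x)\varphi(x,y)$. By \eqref{eq:jump},
$$
\sum_j\varphi(e_j)\dot\sigma_{e_j}(W)=\tilde\varphi(e_n)A_n-\tilde\varphi(e_0)A_{-1}+\sum_{j<n}\big(\tilde\varphi(e_j)-\tilde\varphi(e_{j+1})\big)A_j .
$$
Suppose that $\tilde\varphi(e_n)\ne0$, so that $e_n\in P$. The third vertex of $\Delta_n$ lies outside both intervals of $P^+$, since otherwise the chain would continue. The vertices of $\Delta_n$ are thus uniformly separated, and $|A_n|\le C\epsilon$. The same argument applies to $\Delta_{-1}$.

In the remaining sum we substitute \eqref{eq:kappaj}. The $r_j$ are bounded below, so $|D(e_{j+1})|\le C\epsilon$. The sequences $x_j$ and $y_j$ are monotone, so $\sum|\tilde\varphi(e_j)-\tilde\varphi(e_{j+1})|\le C\|\varphi\|_{C^1}$. Hence the terms involving $D(e_{j+1})$ contribute $O(\epsilon\|\varphi\|_{C^1})$.

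Of the terms involving $D(I_j)$, consider those with $I_j=[x_j,x_{j+1}]$; the others are treated in the same way. These intervals tile $[x_0,x_n]$, and the terms add up to
$$
\sum c_j\big(W(x_{j+1})-W(x_j)\big),\qquad c_j=-\partial_x\tilde\varphi(\zeta_j,y_j)/r_j,
$$
for some points $\zeta_j\in I_j$. We have $|c_j|\le C\|\varphi\|_{C^1}$. By monotonicity, the total variation of $(c_j)$ is at most $C\|\varphi\|_{C^2}$.

Now write $W=W_k+(W-W_k)$. The contribution of $W_k$ is at most $C\|\varphi\|_{C^1}\|W_k\|_{W^{1,2}}$. After one more summation by parts, the contribution of $W-W_k$ is at most $C\|\varphi\|_{C^2}\|W-W_k\|_\infty$. The lemma follows from \eqref{eq:LP}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zygmund}}
\emph{Upper bounds.} By M\"obius invariance, it suffices to estimate $\int\varphi\,d(\lambda-\mu)$ for $\varphi$ supported in $Q^*$ with $\|\varphi\|_{C^\nu}\le1$. Work in a real coordinate, and let $P$ be a box slightly larger than $Q^*$. Let $\varphi_k$ be the mollification of $\varphi$ at scale $c2^{-k}$, where $c$ is so small that all $\varphi_k$ are supported in $P$.

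Let $1<\nu\le2$; the case $\nu>2$ follows from this one. Then $\|\varphi_0\|_{C^2}\le C$ and
$$
\|\varphi_k-\varphi_{k-1}\|_{C^1}\le C2^{k(1-\nu)},\qquad\|\varphi_k-\varphi_{k-1}\|_{C^2}\le C2^{k(2-\nu)}.
$$
Applying Lemma \ref{lem:parts} to each piece gives
$$
\Big|\int\varphi\,d(\lambda-\mu)\Big|\le C\epsilon\sum_{k\ge1}\sqrt k\,2^{k(1-\nu)}\le C_\nu\epsilon .
$$

Let $\nu\le1$. Then $\|\varphi-\varphi_k\|_\infty\le C2^{-k\nu}$, $\|\varphi_k\|_{C^1}\le C2^{k(1-\nu)}$ and $\|\varphi_k\|_{C^2}\le C2^{k(2-\nu)}$. Hence
$$
\Big|\int\varphi\,d(\lambda-\mu)\Big|\le CM2^{-k\nu}+C\epsilon\sqrt k\,2^{k(1-\nu)}.
$$
For small $\epsilon$, choose $k$ with $2^{-k}\asymp\epsilon\sqrt{\log(1/\epsilon)}$. For $\epsilon$ bounded below, the assertion follows from $\|\lambda-\mu\|_\nu\le CM$.

\smallskip
\emph{Lower bound.} We work in the disk and estimate the functional $\Theta$ of \eqref{eq:Bers}. The geodesics $\geo ab$ with $|a-b|\asymp2^{-j}$ are covered by $O(2^j)$ boxes $\gamma Q^*$ whose two arcs have lengths and mutual distance comparable to $2^{-j}$. In particular $\int|a-b|^2d\lambda<\infty$. Represent $\dot E^\lambda$ as the integral of the fields $(\zeta-a)(\zeta-b)/(a-b)$, each supported on the shorter arc from $a$ to $b$. The substitution $\zeta\mapsto1/\zeta$ gives
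$$
\int_a^b\frac{(\zeta-a)(\zeta-b)}{a-b}\,\frac{d\zeta}{\zeta^4}=\frac{(a-b)^2}{6a^2b^2}.
$$
By Fubini's theorem,
$$
\Theta(\dot E^\lambda-\dot E^\mu)=\int_{\mathcal G}\frac{(a-b)^2}{6a^2b^2}\,d(\lambda-\mu).
$$
Take a Whitney partition of unity subordinate to the above boxes, whose functions at level $j$ are smooth at scale $2^{-j}$. Pulled back to $Q^*$, each piece of the kernel at level $j$ has $C^\nu$ norm $O(4^{-j})$. Therefore
$$
|\Theta(\dot E^\lambda-\dot E^\mu)|\le C\sum_j2^j4^{-j}\|\lambda-\mu\|_\nu\le C\|\lambda-\mu\|_\nu.
$$
Applying this to $\gamma^*\lambda$ and $\gamma^*\mu$ and using \eqref{eq:Bers}, we get $\epsilon\le C_\nu\|\lambda-\mu\|_\nu$. \qed

\subsection{Proof of Theorem \ref{thm:measure} and the Corollary}
By (E1) and Theorem \ref{thm:diffeo}, $d\asymp\|\dot E^\lambda-\dot E^\mu\|_{cr}$ with constants depending only on $M$. The inequalities of Theorem \ref{thm:measure} therefore follow from Theorem \ref{thm:zygmund}.

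The linear bounds are attained, up to constants, by $\lambda=t\delta_e$ and $\mu=0$ as $t\to0$. In Example 2 we have $d\le C\epsilon$, whereas \eqref{eq:ex2} gives $\|\lambda-\mu\|_\nu\ge c(\epsilon\sqrt{\log(1/\epsilon)})^\nu$. So the upper bound for $\nu\le1$ is attained as well.

Finally, let $X=\HH/\Gamma$. Then $T(X)$ is the closed submanifold of $T(\HH)$ fixed by $\Gamma$ \cite{DE}, and its tangent space at $X$ is the subspace of $\zyg$ fixed by $\Gamma$. The Ahlfors--Weill charts restrict to charts of $T(X)$. The Teichm\"uller metric of $T(X)$ lies between $d_T$ and $3d_T$ \cite[Chapter V, \S4]{Le}. Since $\Exp$ is a $\Gamma$-equivariant bijection, the Corollary follows by restriction. \qed

\section{Appendix: Second differences}

We include a proof of the standard fact used in Step 3.

\begin{lemma}\label{lem:app}
Let $f$ be a Lipschitz map from a ball in a Banach space to a Banach space. Suppose that
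$$
\|f(V+W)+f(V-W)-2f(V)\|\le C\|W\|\,\omega(\|W\|)
$$
whenever $V\pm W$ lie in the ball. Then $f$ is $C^1$ on the concentric ball of one eighth the radius, and there $\|df(V)-df(V')\|\le C'\omega(\|V-V'\|)$, where $C'$ depends only on $C$.
\end{lemma}

\begin{proof}
Consecutive terms of the sequence $2^k(f(V+2^{-k}W)-f(V))$ differ by at most $C\|W\|\omega(2^{-k}\|W\|)$. Since $\sum_k\omega(2^{-k}\epsilon)\le C\omega(\epsilon)$, the sequence has a limit $L_V(W)$, and
\begin{equation}\label{eq:taylor}
\|f(V+W)-f(V)-L_V(W)\|\le C\|W\|\,\omega(\|W\|).
\end{equation}
The map $L_V$ is Lipschitz and vanishes at $0$. The hypothesis also gives $L_V(W)+L_V(W')=2L_V((W+W')/2)$. Hence $L_V$ is bounded and linear, and it is the derivative of $f$ at $V$.

Let $\|W\|=\|V-V'\|=\epsilon$. Expanding $f(V'+W)-f(V')$ by \eqref{eq:taylor}, once at $V'$ and once at $V$, gives $\|L_V(W)-L_{V'}(W)\|\le C'\epsilon\,\omega(\epsilon)$.
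\end{proof}

\end{document}
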